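\documentclass[a4paper,reqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tu}{\tilde u}
\allowdisplaybreaks

\begin{document}

\title{\textbf{A rarefied gas in a heat conducting background:\\ the macroscopic limit for large data, uniformly in time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A kinetic relaxation equation for a gas, coupled to a heat equation for the background, is considered in the diffusive scaling. Its formal limit is a degenerate cross-diffusion system for density and temperature. This limit is proved on the torus in every dimension, globally in time, for all data with finite mass, energy, and entropy. The convergence is strong along subsequences, and the local energy balance holds without defect.

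The convergence is uniform up to infinite time, and the limit tends to equilibrium. In dimensions three and higher this uses an additional $H^{-1}$ condition on the data. As long as the cross-diffusion system has a positive classical solution, the limit is unique and is attained in relative entropy.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 82C40, 35B25, 35K65, 35B40, 35Q79.

\section{Introduction}

We study a gas which is thermalized by collisions with a background at rest. The background temperature $T$ is itself an unknown, driven by heat conduction and by the energy received from the gas. Favre, Pirner, and Schmeiser \cite{FPS} introduced a model for this situation. They proved existence in one dimension and exponential decay for the linearization. They also found, formally, that for small Knudsen number $\eps$ the gas density $\rho$ and the temperature solve a cross-diffusion system of energy-transport type. Weak solutions of that system were constructed in \cite{FJSZ} by an approximation unrelated to the kinetic model. Convergence of the kinetic solutions was left open.

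The first main result is this convergence, in every dimension and for all times, assuming only finite initial mass, energy, and entropy. Vacuum and ill-prepared data are allowed. The obstacle is a familiar one in fluid limits. The energy flux contains the gradient of $\rho T^2$, a fourth order velocity moment, whereas the physical bounds stop at second order. We control it in three steps.
\begin{itemize}
\item If each particle's energy is assigned to the place of its next collision, the energy balance takes the exact form $\partial_t\tu=\Delta A$ with $\tu,A\ge0$, for every $\eps$. A duality estimate then controls fast particles which arrive in hot regions.
\item Fast particles which arrive in cold regions are paid for by the entropy dissipation, provided that $|v|^2\ll\eps^{-2}$.
\item Temperatures above $\eps^{-2+1/(d+2)}$ cannot be sustained, because the particles emitted there almost never hit a comparably hot region again.
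\end{itemize}

The second main result is that the relative entropy with respect to the global equilibrium tends to zero as $\eps\to0$ and $t\to\infty$, with no relation between the two. This makes the macroscopic limit uniform in time. The third is weak-strong uniqueness for the cross-diffusion system, which gives convergence of the whole family during the life span of a classical solution. We obtain no rates, and uniqueness of weak solutions beyond this life span remains open.

Nonlinear diffusion limits for large data are well developed when there is one conservation law, see \cite{GP,DMOS,MT,BDM}. With energy as a second conserved quantity, the closest works are \cite{BDG} and \cite{EGLM}. The former derives an energy-transport model for semiconductors under a nondegeneracy hypothesis on the kinetic solutions. The latter uses a Hilbert expansion around smooth, slowly varying limits. The derivation of cross diffusion for mixtures in \cite{BG} is perturbative, and the non-isothermal limits in \cite{JPT} are formal.

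Several tools are borrowed. Test functions averaged over a free flight come from Mellet's work on fractional diffusion \cite{Mellet}. The duality method is due to Pierre and Schmitt \cite{PS}. It has been combined with entropy estimates for cross diffusion in \cite{DLM}, used for $L^1$ data in \cite{LP}, and applied to the present limiting system in \cite{FJSZ}. For the relative entropy method in non-isothermal cross diffusion we refer to \cite{Hopf}.

Section \ref{sec:model} describes the two models, and Section \ref{sec:main} states the results. They are proved in Sections \ref{sec:limit}--\ref{sec:ws}. The Appendix shows that the class of kinetic solutions under consideration is never empty.

\section{The Model}\label{sec:model}

Let $x\in\T^d=\R^d/\mathbb Z^d$, $v\in\R^d$, $d\ge1$, and $\Omega_\tau=\T^d\times(0,\tau)$. The operators $\nabla$, $\Delta$, and $*$ act on $x$. The Maxwellian $M(T)(v)=(\pi T)^{-d/2}e^{-|v|^2/T}$ has mass one, second moment $dT/2$, and fourth moment $d(d+2)T^2/4$. With
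$$
\rho=\int f\,dv,\qquad E=\int|v|^2f\,dv,\qquad g=\rho M(T),
$$
the diffusively scaled model of \cite{FPS} is
\begin{align}
\eps^2\partial_tf+\eps v\cdot\nabla f&=g-f,\label{kin}\\
\eps^2(\partial_tT-D\Delta T)&=E-\tfrac d2\rho T,\label{heat}
\end{align}
where $D>0$ and $0<\eps\le1$. The initial data do not depend on $\eps$ and satisfy
\begin{equation}\label{data}
0\le f_0\not\equiv0,\quad T_0>0,\quad (1+|v|^2+|\log f_0|)f_0\in L^1(\T^d\times\R^d),\quad T_0,\ \log T_0\in L^1(\T^d).
\end{equation}
The moments of $f_0$ are denoted by $\rho_0,E_0$. Let $X$ be the Banach space with the norm
$$
\|(f,T)\|_X=\iint(1+|v|^2)|f|\,dv\,dx+\int|T|\,dx .
$$

\subsection*{Entropy and equilibrium}

The entropy and its dissipation are
$$
\cH(f,T)=\iint f\log f\,dv\,dx-\int\log T\,dx,\qquad
\cD_\eps=\frac1{\eps^2}\iint q\,dv\,dx+D\int|\nabla\log T|^2dx,
$$
with $q=(f-g)\log(f/g)$. An \emph{entropy solution} is a pair $(f,T)\in C([0,\infty);X)$ with $f\ge0$ and $T>0$ a.e., such that $\rho T\in L^1(\Omega_\tau)$ and $\log T\in L^2(0,\tau;H^1)$ for all $\tau$, the initial value problem for \eqref{kin}, \eqref{heat} holds in the mild sense, and
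\begin{equation}\label{entropy}
\cH(f,T)(t)+\int_0^t\cD_\eps\,dt'\le\cH(f_0,T_0)\qquad\mbox{for all }t\ge0 .
\end{equation}
Such solutions exist by Lemma \ref{lem:ex}. The mild form of \eqref{kin} is
\begin{equation}\label{duhamel}
f(x,v,t)=e^{-t/\eps^2}f_0(x-tv/\eps,v)+\int_0^{t/\eps^2}e^{-s}g(x-\eps sv,v,t-\eps^2s)\,ds .
\end{equation}
For measurable $\chi(v)$ with $|\chi|\le C(1+|v|^2)$ it implies
\begin{equation}\label{moment}
\eps^2\frac d{dt}\iint\chi f\,dv\,dx=\iint\chi(g-f)\,dv\,dx .
\end{equation}
In particular, the mass $\rho_\infty=\int\rho\,dx$ and the total energy $u_\infty=\int(E+T)dx$ are conserved. They determine the equilibrium $T_\infty=u_\infty/(1+d\rho_\infty/2)$, $f_\infty=\rho_\infty M(T_\infty)$. The relative entropy
$$
\cH(f,T\,|\,\bar f,\bar T)=\iint\Big(f\log\frac f{\bar f}-f+\bar f\Big)dv\,dx+\int\Big(\frac T{\bar T}-1-\log\frac T{\bar T}\Big)dx
$$
satisfies $\cH(f,T\,|\,f_\infty,T_\infty)=\cH(f,T)-\cH(f_\infty,T_\infty)$ along solutions.

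We collect the basic bounds, with constants independent of $\eps$ and of time. Integration of \eqref{heat} gives
\begin{equation}\label{pressure}
\int_{t_1}^{t_2}\!\!\int\rho T\,dx\,dt\le C(t_2-t_1+\eps^2).
\end{equation}
Since $\int f\log f\,dv\ge\rho\log\rho-E-C\rho$ and $-\log T\ge|\log T|-2T$, inequality \eqref{entropy} gives
\begin{equation}\label{basic}
\sup_{t\ge0}\int\big(\rho|\log\rho|+|\log T|\big)dx+\int_0^\infty\cD_\eps\,dt\le C .
\end{equation}
We shall often use the elementary inequalities
\begin{equation}\label{q}
(f-g)^2\le\frac{f+g}2\,q,\qquad\quad \max\{f,g\}\Big|\log\frac fg\Big|\le2q\quad\mbox{if }\Big|\log\frac fg\Big|\ge1 .
\end{equation}
The first one yields
\begin{equation}\label{f-g}
\|f-g\|_{L^1(\Omega_\tau\times\R^d)}\le C\eps\sqrt\tau .
\end{equation}
Finally, a mild $L^1$ solution of $\partial_t\theta-D\Delta\theta=S\in L^1$ satisfies Kato's inequality
\begin{equation}\label{kato}
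\int\beta(\theta)\,dx\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\beta'(\theta)S\,dx\,dt .
\end{equation}
For convex Lipschitz $\beta\in C^1$ this follows by mollification in $x$. By approximation it extends to $\beta=(\cdot-\lambda)_+$ with $\beta'=\one_{(\lambda,\infty)}$.

\subsection*{Cross diffusion}

Put $c_d=(d+2)/4$, $p=\rho T$, $u=(1+d\rho/2)T$, and $U=(\rho,u)$. The macroscopic problem is
\begin{equation}\label{macro}
\partial_t\rho=\tfrac12\Delta(\rho T),\qquad\partial_tu=\Delta\big(DT+c_d\rho T^2\big),\qquad U(0)=U_0:=(\rho_0,E_0+T_0),
\end{equation}
abbreviated as $\partial_tU=\Delta\Phi(U)$. (The preprint of \cite{FPS} has $3d/4$ in place of $c_d$. The two agree for $d=1$, and $c_3$ corresponds to the value in \cite{FJSZ}.) The entropy density and the dissipation are
$$
\eta(U)=\rho\log\rho-\tfrac d2\rho\big(1+\log(\pi T)\big)-\log T,\qquad
\cD_0(U)=\int\Big(2|\nabla\sqrt p|^2+(D+c_dp)|\nabla\log T|^2\Big)dx,
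$$
so that $\int\eta(U)dx=\cH(\rho M(T),T)$. A \emph{weak solution} is a pair $\rho\ge0$, $T>0$ such that
\begin{itemize}
\item $\rho\log\rho$, $u$, and $\log T$ belong to $L^\infty(0,\infty;L^1)$,
\item $\rho T^2\in L^1(\Omega_\tau)$ and $\sqrt p,\log T\in L^2(0,\tau;H^1)$ for all $\tau$,
\item $U(t)=U_0+\Delta\int_0^t\Phi(U)\,dt'$ in the sense of distributions for a.e.\ $t$.
\end{itemize}
In particular, weak solutions conserve mass and energy.

\section{Main results}\label{sec:main}

In all statements $d\ge1$, $D>0$, the data satisfy \eqref{data}, and $(f_\eps,T_\eps)$ is any family of entropy solutions.

\subsection*{The macroscopic limit}

\begin{thm}\label{thm:limit}{\bf(Macroscopic limit)}
Every sequence $\eps\to0$ has a subsequence along which
$$
\int_0^\tau\big\|(f_\eps,T_\eps)-(\rho M(T),T)\big\|_X\,dt\to0\qquad\mbox{for all }\tau>0,
$$
where $(\rho,T)$ is a weak solution of \eqref{macro}. For a.e.\ $t$ it satisfies
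\begin{equation}\label{entropy0}
\int\eta(U(t))\,dx+\int_0^t\cD_0(U)\,dt'\le\cH(f_0,T_0).
\end{equation}
\end{thm}

\subsection*{Convergence to equilibrium and uniformity in time}

\begin{thm}\label{thm:long}{\bf(Uniformity in time)}
If $d\ge3$, assume also that $\int\|f_0(\cdot,v)\|_{H^{-1}}dv<\infty$. Then
\begin{equation}\label{joint}
\cH\big(f_\eps(t),T_\eps(t)\,|\,f_\infty,T_\infty\big)\to0\qquad\mbox{as }(\eps,t)\to(0,\infty).
\end{equation}
Every limit $(\rho M(T),T)$ from Theorem \ref{thm:limit} tends to $(f_\infty,T_\infty)$ in $X$ as $t\to\infty$ outside a null set. Along the corresponding subsequence,
$$
\sup_{t\ge0}\int_t^{t+1}\big\|(f_\eps,T_\eps)-(\rho M(T),T)\big\|_X\,dt'\to0 .
$$
\end{thm}

The extra assumption holds, for example, if $\sup_xf_0(x,\cdot)\in L^1(\R^d)$.

\subsection*{Uniqueness of the limit}

\begin{thm}\label{thm:ws}{\bf(Weak-strong uniqueness)}
Let \eqref{macro} have a positive solution $(\bar\rho,\bar T)\in C^{2,1}_{x,t}(\T^d\times[0,\tau])$.

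(i) Every weak solution satisfying \eqref{entropy0} with the right hand side $\int\eta(U_0)dx$ coincides with $(\bar\rho,\bar T)$ in $\Omega_\tau$.

(ii) Let $\rho_0,E_0,T_0\in C^2(\T^d)$ be strictly positive. Then for every $t_0\in(0,\tau)$,
$$
\lim_{\eps\to0}\ \sup_{t_0\le t\le\tau}\cH\big(f_\eps,T_\eps\,|\,\bar\rho M(\bar T),\bar T\big)(t)=0 .
$$
If $f_0=\rho_0M(T_0)$, then $t_0=0$ is allowed.
\end{thm}

\section{Proof of the macroscopic limit}\label{sec:limit}

In this section constants may depend on $\tau$, but not on $\eps$. The index $\eps$ is dropped until we pass to the limit. Let $\Gamma_r$ be the kernel of $e^{r\Delta}$ on $\T^d$. It is related to the Maxwellian by
\begin{equation}\label{gauss}
\int M(T)(v)\phi(y+hv)\,dv=(\Gamma_{h^2T/4}*\phi)(y),
\end{equation}
and for $0<r\le r'$ it satisfies
\begin{equation}\label{Gamma}
1-Ce^{-r}\le\Gamma_r\le C(1+r^{-d/2}),\qquad\|\nabla\Gamma_r\|_{L^1}\le Cr^{-1/2},\qquad\Gamma_r\le(r'/r)^{d/2}\,\Gamma_{r'} .
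\end{equation}
We fix
$$
\alpha=\frac1{d+2},\qquad\Lambda=\eps^{-2+\alpha},\qquad m(\lambda)=\frac1{\eps^2}\int_{\Omega_\tau\cap\{T>\lambda\}}\rho T\,dx\,dt .
$$

\subsection*{Control of the energy flux}

\begin{lem}\label{lem:hot}{\bf(Very hot regions)}
The quantity $m(\Lambda)$ is bounded for $0<\eps\le1$ and tends to zero as $\eps\to0$.
\end{lem}

\begin{proof}
Let $S=\{(x,t):T>\lambda\}$. Its time slices have measure at most $u_\infty/\lambda$. On $S$ we have $E\le\rho T/4+\int_{|v|^2>\lambda/4}|v|^2f\,dv$. Hence \eqref{kato} gives
$$
\frac14m(\lambda)\le\int(T_0-\lambda)_+dx+\frac1{\eps^2}\int_{\Omega_\tau\cap S}\int_{|v|^2>\lambda/4}|v|^2f\,dv\,dx\,dt .
$$
Inserting \eqref{duhamel}, we obtain
\begin{equation}\label{m1}
\frac14m(\lambda)\le\omega(\lambda)+\frac1{\eps^2}\int_{\Omega_\tau}\rho(y,t)\int_0^\infty e^{-s}I(y,t,s)\,ds\,dy\,dt,
\end{equation}
where $\omega(\lambda)=\int(T_0-\lambda)_+dx+\iint_{|v|^2>\lambda/4}|v|^2f_0\,dv\,dx$ decreases to zero and, with $T=T(y,t)$,
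$$
I=\int_{|v|^2>\lambda/4}|v|^2M(T)\,\one_S(y+\eps sv,t+\eps^2s)\,dv .
$$
On the domain of integration, $|v|^2M(T)\le CTe^{-\lambda/(8T)}M(4T)$. By \eqref{gauss}, \eqref{Gamma}, and $\min\{1,z\}\le z^{1/(2d)}$,
\begin{align}
I&\le CTe^{-\lambda/(8T)}\min\Big\{1,\frac{1+(\eps s\sqrt T)^{-d}}\lambda\Big\}
\le CTe^{-\lambda/(8T)}\Big(\frac1\lambda+(\eps s)^{-1/2}T^{-1/4}\lambda^{-\frac1{2d}}\Big)\nonumber\\
&\le CTe^{-\lambda/(16T)}\Big(\frac1\lambda+(\eps s)^{-1/2}\lambda^{-\frac{d+2}{4d}}\Big).\label{I}
\end{align}
For $\lambda\ge\Lambda_0:=\eps^{-2+2\alpha}$ the last bracket is at most $\eps^{1/(2d)}(1+s^{-1/2})$. For $K\ge1$ we have $e^{-\lambda/(16T)}\le\one_{\{T>\lambda/K\}}+e^{-K/16}$, and $m(0)\le C\eps^{-2}$ by \eqref{pressure}. Thus
$$
m(\lambda)\le4\omega(\Lambda_0)+C\eps^{1/(2d)}m(\lambda/K)+C\eps^{-2}e^{-K/16}\qquad\mbox{for }\lambda\ge\Lambda_0 .
$$
We apply this $n=4d+1$ times with $K=\eps^{-\alpha/n}$, starting from $\lambda=\Lambda$. Since $\Lambda K^{-n}=\Lambda_0$, the result is
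$$
m(\Lambda)\le C\big(\omega(\Lambda_0)+\eps^{1/(2d)}+\eps^{-2}e^{-K/16}\big).\qedhere
$$
\end{proof}

We now count particles at the position of their next collision:
$$
(\tr,\tilde E)(x,t)=\int_0^\infty\!\!\int e^{-s}(1,|v|^2)f(x-\eps sv,v,t)\,dv\,ds,\qquad\tu=\tilde E+T .
$$
By continuity of translations, $(\tr,\tu)(0)\to U_0$ in $L^1$ as $\eps\to0$. We write
$$
\sigma=\sigma(s)=\tfrac14\eps^2s^2\,T(y,t),\qquad d\mu(s)=\tfrac14s^2e^{-s}ds\quad\mbox{on }(0,\infty).
$$
The measure $\mu$ has mass $1/2$.

\begin{lem}\label{lem:exact}{\bf(Exact diffusion form)}
In the sense of distributions,
$$
\partial_t\tr=\Delta P,\qquad\partial_t\tu=\Delta A,\qquad A=DT+W+Z,
$$
where $Z\ge0$, $\|Z\|_{L^1(\Omega_\tau)}\le Cm(\Lambda)$, and, with $k_\sigma=\Gamma_\sigma+\frac d2\int_0^1\Gamma_{r\sigma}\,dr$,
\begin{align*}
P(x,t)&=\int(\rho T)(y,t)\int\!\!\int_0^1\Gamma_{r\sigma}(x-y)\,dr\,d\mu(s)\,dy,\\
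W(x,t)&=\int_{\{T(y,t)\le\Lambda\}}(\rho T^2)(y,t)\int k_\sigma(x-y)\,d\mu(s)\,dy .
\end{align*}
In particular, $\int P\,dx=\frac12\int\rho T\,dx$ and $\int W\,dx=c_d\int_{\{T\le\Lambda\}}\rho T^2dx$.
\end{lem}

\begin{proof}
For $\phi\in C^\infty(\T^d)$ the function $\phi^\eps(x,v)=\int_0^\infty e^{-s}\phi(x+\eps sv)\,ds$ solves $\phi^\eps-\eps v\cdot\nabla\phi^\eps=\phi$. Testing \eqref{kin} with $\phi^\eps$ and $|v|^2\phi^\eps$, and \eqref{heat} with $\phi$, gives
\begin{align*}
\frac d{dt}\int\tr\phi\,dx&=\frac1{\eps^2}\iint g(\phi^\eps-\phi)\,dv\,dy,\\
\frac d{dt}\int\tu\phi\,dx&=D\int T\Delta\phi\,dx+\frac1{\eps^2}\iint|v|^2g(\phi^\eps-\phi)\,dv\,dy .
\end{align*}
By \eqref{gauss},
$$
\int M(T)\big(\phi(y+\eps sv)-\phi(y)\big)dv=\int_0^\sigma(\Gamma_r*\Delta\phi)(y)\,dr,
$$
which proves the equation for $\tr$. Since $|v|^2M=T^2\partial_TM+\frac d2TM$, it also implies
$$
\int|v|^2M(T)\big(\phi(y+\eps sv)-\phi(y)\big)dv=T\sigma\,(k_\sigma*\Delta\phi)(y).
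$$
The points with $T(y,t)\le\Lambda$ produce $W$. At the other points we replace $k_\sigma$ by $k_\sigma-\inf k_\sigma\ge0$, which does not change $k_\sigma*\Delta\phi$, and call the result $Z$. By the lower bound in \eqref{Gamma}, the new kernel has mass at most $C/\sigma$. Since $T^2\int\sigma^{-1}d\mu=T/\eps^2$, the bound for $Z$ follows.
\end{proof}

The next lemma is a version of the duality estimate which allows for $L^1$ data and for a time lag. The lag will be the duration of a free flight.

\begin{lem}\label{lem:dual}{\bf(Duality with a time lag)}
Let $h\ge0$, $0\le u_0\in L^1(\T^d)$, and $0\le u,A\in L^1(\Omega_{\tau+h})$, with $u(t)=u_0+\Delta\int_0^tA\,dt'$ for a.e.\ $t$. For $R,L>0$ and $\delta=\int(u_0-R)_+dx$,
$$
\int_{\Omega_\tau}A(x,t)\one_{\{u(x,t+h)>L\}}\,dx\,dt\le\frac{4(R+\delta)}L\|A\|_{L^1(\Omega_{\tau+h})}+C\delta,
$$
where $C$ depends only on $d$.
\end{lem}

\begin{proof}
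Let $0\le G\in L^1(\T^d)$ be a Green's function, so that $-\Delta(G*z)=z-\int z\,dx$. Define
$$
V(t)=\int_0^tA\,dt'+\int_0^{t+h}A\,dt'-2G*(u_0-R)_+,\qquad B=2(R+\delta).
$$
Then $\partial_tV\ge A\ge0$ and $\Delta V(t)\ge u(t+h)-B$. By continuity, $\Delta V(t)\ge-B$ for every $t$. The monotonicity of $V$ in time gives
\begin{equation}\label{Vneg}
\int_{\Omega_\tau\cap\{V\le0\}}A\,dx\,dt\le\int V(0)_-\,dx\le2\|G\|_{L^1}\delta .
\end{equation}
Let the index $\kappa$ denote mollification in $x$. Let $\beta$ be smooth and convex, with $\beta=0$ on $(-\infty,0]$ and $0\le\beta'\le1$. Then $Y=\beta(V_\kappa)$ satisfies $\partial_tY\ge0$ and $\Delta Y\ge\beta'(V_\kappa)u_\kappa(t+h)-B$. Therefore
\begin{align*}
\int_{\Omega_\tau}\partial_tY\big(\beta'(V_\kappa)u_\kappa(t+h)-B\big)dx\,dt&\le\int_{\Omega_\tau}\partial_tY\,\Delta Y\,dx\,dt\le\frac12\int|\nabla Y(0)|^2dx\\
&=-\frac12\int Y(0)\Delta Y(0)\,dx\le\frac B2\int Y(0)\,dx .
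\end{align*}
It follows that
$$
\int_{\Omega_\tau}\beta'(V_\kappa)^2A_\kappa(t)\,u_\kappa(t+h)\,dx\,dt\le B\int Y(\tau)\,dx\le2B\|A\|_{L^1(\Omega_{\tau+h})} .
$$
We let $\kappa\to0$ and then $\beta'\to\one_{(0,\infty)}$. By Fatou's lemma, the same bound holds for the integral of $A(t)u(t+h)$ over $\Omega_\tau\cap\{V>0\}$. Together with \eqref{Vneg} this is the claim.
\end{proof}

\begin{lem}\label{lem:cold}{\bf(Fast particles in cold regions)}
For $N\ge2L>0$,
$$
\int_{\Omega_\tau\cap\{T\le L\}}\int_{N<|v|^2<2\Lambda}|v|^4f\,dv\,dx\,dt\le C\Big(\frac{L^3}N+L\eps^\alpha\Big).
$$
\end{lem}

\begin{proof}
The velocities with $f\le ge^{|v|^2/(2T)}$ contribute at most $N^{-1}\int|v|^6ge^{|v|^2/(2T)}dv\le C\rho L^3/N$. For the others, $\log(f/g)\ge|v|^2/(2L)\ge1$, so \eqref{q} gives $|v|^4f\le8L\Lambda q$. The integral of $q$ is $O(\eps^2)$ by \eqref{basic}, and $\Lambda\eps^2=\eps^\alpha$.
\end{proof}

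These four lemmas combine to give the central estimate.

\begin{lem}\label{lem:flux}{\bf(No concentration of the energy flux)}
For every $\tau>0$,
$$
\lim_{N\to\infty}\limsup_{\eps\to0}\int_{\Omega_\tau\cap\{T>N\}}\big(T+\rho T\min\{T,\eps^{-2}\}\big)dx\,dt=0 .
$$
\end{lem}

\begin{proof}
We use Lemmas \ref{lem:hot}, \ref{lem:exact}, and \ref{lem:cold} with $\tau+2$ in place of $\tau$. Let $N\ge2L\ge2$ and
$$
J(N)=\int_{\Omega_\tau\cap\{N<T\le\Lambda\}}\rho T^2\,dy\,dt,\qquad a_\eps=\|A\|_{L^1(\Omega_{\tau+2\eps^2})}<\infty .
$$
By \eqref{pressure}, the integral of $W$ over $\tau<t<\tau+2\eps^2$ is at most $C\Lambda\eps^2\le C$. Thus
\begin{equation}\label{a}
a_\eps\le C\big(N+J(N)\big).
\end{equation}
The mass of $M(T)$ in the shell $T<|v|^2<2T$ does not depend on $T$, so
$$
J(N)=C\int_1^2e^{-s}\int_{\Omega_\tau\cap\{N<T\le\Lambda\}}\int_{T<|v|^2<2T}T^2g\,dv\,dy\,dt\,ds .
$$
We split this integral according to the temperature $T'=T(y+\eps sv,t+\eps^2s)$ at the end of the flight.

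On the part where $T'\le L$ we use $T^2\le|v|^4$ and $N<|v|^2<2\Lambda$. By \eqref{duhamel}, this part is bounded by a multiple of the integral in Lemma \ref{lem:cold}.

For the other part, \eqref{Gamma} gives $\Gamma_{\sigma(s)}\le3^dk_{\sigma(s')}$ whenever $1\le s\le2\le s'\le3$. Averaging over $s'$ yields
$$
\int_{\{T\le\Lambda\}}(\rho T^2)(y,t)\,\Gamma_{\sigma(s)}(x-y)\,dy\le CW(x,t)\qquad\mbox{for each }s\in[1,2].
$$
By \eqref{gauss}, $W\le A$, and $T\le\tu$, the part where $T'>L$ is therefore at most
$$
C\int_1^2\int_{\Omega_\tau}A(x,t)\one_{\{\tu(x,t+\eps^2s)>L\}}\,dx\,dt\,ds .
$$
Here Lemma \ref{lem:dual} applies with $h=\eps^2s$. With $\delta_\eps(R)=\int(\tu(0)-R)_+dx\le u_\infty$ we arrive at
\begin{equation}\label{J}
J(N)\le C\Big(\frac{R+u_\infty}L\,a_\eps+\delta_\eps(R)+\frac{L^3}N+L\eps^\alpha\Big).
\end{equation}
First take $R=1$ and $N=2L$, with $L$ large and independent of $\eps$. Then \eqref{a} and \eqref{J} give $a_\eps\le C$. Now return to \eqref{J} and let $\eps\to0$, $N\to\infty$, $L\to\infty$, $R\to\infty$, in this order. Since $\tu(0)$ converges in $L^1$, we obtain $\lim_N\limsup_\eps J(N)=0$.

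The integral of $\rho T\min\{T,\eps^{-2}\}$ over $\{T>\Lambda\}$ is at most $m(\Lambda)\to0$. Finally, $DT\one_{\{T>N\}}\le A\one_{\{\tu>N\}}$, which is controlled by Lemma \ref{lem:dual} with $h=0$.
\end{proof}

\subsection*{Passage to the limit}

Fix a sequence $\eps\to0$. By \eqref{basic}, $\rho_\eps$ is uniformly integrable on $\Omega_\tau$. By Lemma \ref{lem:flux}, so are
\begin{equation}\label{ui}
T_\eps,\qquad u_\eps:=(1+d\rho_\eps/2)T_\eps,\qquad\rho_\eps T_\eps\min\{T_\eps,\eps^{-2}\}.
\end{equation}

\emph{Step 1: large velocities.} Use \eqref{moment} with $\chi=|v|^2\one_{\{|v|>R\}}$. It gives
$$
\int_{\Omega_\tau}\!\int\chi f_\eps\,dv\,dx\,dt\le\eps^2u_\infty+\int_{\Omega_\tau}\!\int\chi g_\eps\,dv\,dx\,dt
\le\eps^2u_\infty+\frac d2\int_{\Omega_\tau\cap\{T_\eps>N\}}\rho_\eps T_\eps\,dx\,dt+\frac{CN^2}{R^2}.
$$
With \eqref{f-g} and Lemma \ref{lem:flux} this shows
\begin{equation}\label{f-g2}
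(1+|v|^2)(f_\eps-g_\eps)\to0\qquad\mbox{in }L^1(\Omega_\tau\times\R^d).
\end{equation}
For $R^2=\Lambda\eps^{-\alpha/2}$, the same identity and Lemma \ref{lem:hot} give
$$
\sup_{t\le\tau}\iint\chi f_\eps\,dv\,dx\le\iint\chi f_0\,dv\,dx+\frac d2m(\Lambda)+C\eps^{-2}\exp\big(-\tfrac12\eps^{-\alpha/2}\big)\to0 .
$$
Since $\eps R\to0$ and $|\phi^\eps-\phi|\le C\min\{1,\eps|v|\}$, we have for smooth $\phi$
\begin{equation}\label{tilde}
\sup_{t\le\tau}\Big|\int\big((\tr_\eps,\tu_\eps)-(\rho_\eps,E_\eps+T_\eps)\big)\phi\,dx\Big|\to0 .
\end{equation}

\emph{Step 2: translations in space.} We claim that $b_\eps=\rho_\eps$ and $b_\eps=u_\eps$ satisfy
\begin{equation}\label{transl}
\lim_{z\to0}\limsup_{\eps\to0}\|b_\eps(\cdot+z,\cdot)-b_\eps\|_{L^1(\Omega_\tau)}=0 .
\end{equation}
Let $0<h<1$. Integration of \eqref{kin} along characteristics and \eqref{f-g} show that $f_\eps(x,v,t+\eps h)-g_\eps(x-hv,v,t)$ has norm at most $C(h+\eps)$ in $L^1(\Omega_\tau\times\R^d)$. Up to such an error, $\rho_\eps(x,t+\eps h)$ therefore equals
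$$
\int\rho_\eps(y,t)\,\Gamma_{h^2T_\eps(y,t)/4}(x-y)\,dy .
$$
By \eqref{Gamma}, for $0<\kappa<1$,
$$
\|\rho_\eps(\cdot+z,\cdot)-\rho_\eps\|_{L^1(\Omega_\tau)}\le C(h+\eps)+2\int_{\Omega_\tau\cap\{T_\eps<\kappa\}}\rho_\eps\,dx\,dt+\frac{C|z|}{h\sqrt\kappa}.
$$
By \eqref{basic} the domain of the integral has measure at most $C/|\log\kappa|$. Uniform integrability now proves \eqref{transl} for $\rho_\eps$.

Next, $\|\log T_\eps(\cdot+z,\cdot)-\log T_\eps\|_{L^2(\Omega_\tau)}\le C|z|$, and $\min\{T,N\}$ is a bounded Lipschitz function of $\log T$. Since $\rho_\eps$ is uniformly integrable, \eqref{transl} holds for $(1+d\rho_\eps/2)\min\{T_\eps,N\}$. Lemma \ref{lem:flux} removes the truncation.

\emph{Step 3: strong convergence.} The functions $P_\eps$ and $A_\eps$ are bounded in $L^1(\Omega_\tau)$. Hence each spatial Fourier coefficient of $\tr_\eps$ and $\tu_\eps$ is bounded in $W^{1,1}(0,\tau)$. Along a diagonal subsequence, all of them converge in $L^1(0,\tau)$ for every $\tau$. By \eqref{f-g2} and \eqref{tilde}, so do the Fourier coefficients of $\rho_\eps$ and $u_\eps$. Approximating by Fej\'er means in $x$ and using \eqref{transl}, we see that $\rho_\eps$ and $u_\eps$ are Cauchy sequences in $L^1(\Omega_\tau)$.

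Let $\rho,u$ be the limits. We may assume convergence a.e., and then $T_\eps\to T:=u/(1+d\rho/2)$ a.e. By Fatou's lemma, $\rho\log\rho,u,\log T\in L^\infty(0,\infty;L^1)$. In particular $T>0$ a.e. Vitali's theorem and \eqref{ui} give
\begin{equation}\label{conv}
T_\eps\to T,\qquad\rho_\eps T_\eps\to\rho T,\qquad\rho_\eps T_\eps^2\one_{\{T_\eps\le\Lambda\}}\to\rho T^2\qquad\mbox{in }L^1(\Omega_\tau).
\end{equation}
By Scheff\'e's lemma, $g_\eps\to g:=\rho M(T)$ in $L^1$ with the weight $1+|v|^2$. With \eqref{f-g2} this is the convergence stated in Theorem \ref{thm:limit}.

\emph{Step 4: the equations.} For smooth $\phi$,
$$
\int W_\eps\Delta\phi\,dx=\int\rho_\eps T_\eps^2\one_{\{T_\eps\le\Lambda\}}\Big(\int(k_\sigma*\Delta\phi)(y)\,d\mu(s)\Big)dy .
$$
The bracket is bounded and converges a.e.\ to $c_d\Delta\phi$. By \eqref{conv}, the right hand side converges to $c_d\int\rho T^2\Delta\phi\,dx$ in $L^1(0,\tau)$. The term $P_\eps$ is treated in the same way, and $Z_\eps\to0$ in $L^1$. Lemma \ref{lem:exact} and \eqref{tilde} thus give, uniformly for $t\in[0,\tau]$,
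\begin{equation}\label{unif}
\int(\rho_\eps,E_\eps+T_\eps)(t)\,\phi\,dx\to\int U_0\phi\,dx+\int_{\Omega_t}\Phi(U)\Delta\phi\,dx\,dt' .
\end{equation}
This is the weak form of \eqref{macro}.

\emph{Step 5: the dissipation.} We show that for $0\le t_1<t_2$,
\begin{equation}\label{lsc}
\int_{t_1}^{t_2}\cD_0(U)\,dt\le\liminf_{\eps\to0}\int_{t_1}^{t_2}\cD_\eps\,dt .
\end{equation}
The conduction term is lower semicontinuous, because $\log T_\eps\rightharpoonup\log T$ in $L^2(0,\tau;H^1)$. Define $\xi_\eps$ by $f_\eps-g_\eps=\eps\xi_\eps\sqrt{(f_\eps+g_\eps)/2}$, with $\xi_\eps=0$ where $f_\eps+g_\eps=0$. Then $\xi_\eps^2\le q_\eps/\eps^2$ by \eqref{q}. Along a subsequence realizing the lower limit, $\xi_\eps\rightharpoonup\xi$ in $L^2$. The square root converges to $\sqrt g$ in $L^2$, so \eqref{kin} yields $v\cdot\nabla g=-\xi\sqrt g$.

The first moment of this identity is $\frac12\nabla p=-\int v\xi\sqrt g\,dv$. Hence $|\nabla p|^2\le Cp\int\xi^2dv$ and $\sqrt p\in L^2(t_1,t_2;H^1)$. The chain rule, applied to $g=pM(T)/T$ on almost every line parallel to $v$, gives on $\{p>0\}$
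$$
\xi=-\sqrt g\;v\cdot\Big(\frac{\nabla p}p+\Big(\frac{|v|^2}T-2c_d\Big)\nabla\log T\Big).
$$
For $j=0,1,2$ the matrix $\int v\otimes v\,(|v|^2/T-2c_d)^jM(T)\,dv$ is the identity multiplied by $T/2$, $0$, and $c_dT$, respectively. Thus $\int\xi^2dv\ge2|\nabla\sqrt p|^2+c_dp|\nabla\log T|^2$ a.e., which proves \eqref{lsc}.

Finally, $\cH$ is lower semicontinuous on $X$. This follows from Fatou's lemma, since $f\log f+|v|^2f+e^{-|v|^2}\ge0$ and $T-\log T\ge0$. Therefore \eqref{entropy} implies \eqref{entropy0}, and Theorem \ref{thm:limit} is proved.

\section{Proof of the uniformity in time}\label{sec:long}

In this section constants depend neither on $\eps$ nor on $\tau\ge2$. We write $\langle b\rangle_\tau=\tau^{-1}\int_\tau^{2\tau}\!\int b\,dx\,dt$. The plan is to show that the relative entropy is small on average over $(\tau,2\tau)$, and that it cannot grow afterwards.

\begin{lem}\label{lem:mono}{\bf(Monotonicity)}
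The entropy of an entropy solution is nonincreasing in time.
\end{lem}

\begin{proof}
Splitting as in Lemma \ref{lem:cold}, we find $f|v|^2/T\le2f+ge^{|v|^2/(2T)}|v|^2/T+4q$. Hence $E/T\in L^1(\Omega_\tau)$. Let $\beta_n(0)=0$ and $\beta_n'(z)=\max\{-n,\min\{n,\log z\}\}$. The chain rule along characteristics, the monotonicity of $\beta_n'$, and $\int(g-f)dv=0$ give
$$
\eps^2\iint\beta_n(f)\,dv\,dx\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\iint(g-f)\big(\beta_n'(g)-\beta_n'(g|_{v=0})\big)dv\,dx\,dt .
$$
The last bracket is bounded in modulus by $|v|^2/T$ and tends to $-|v|^2/T$ where $\rho>0$. By dominated convergence,
$$
\eps^2\iint f\log f\,dv\,dx\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\Big(\frac ET-\frac d2\rho\Big)dx\,dt\le\eps^2\int\log T\,dx\,\Big|_{t_1}^{t_2}.
$$
The second inequality is the limit $\kappa\to0$ of \eqref{kato} with $\beta(T)=-\log(T+\kappa)$.
\end{proof}

\begin{lem}\label{lem:mean}{\bf(Convergence in the mean)}
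Every limit from Theorem \ref{thm:limit} satisfies $\langle|\rho-\rho_\infty|+|T-T_\infty|\rangle_\tau\to0$ as $\tau\to\infty$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:dual} to $A=DT+c_d\rho T^2$ with $h=0$ and $R=1$. Since $A\le C(L+L^2)$ on $\{u\le L\}$, a large fixed $L$ gives $\|A\|_{L^1(\Omega_{2\tau})}\le C\tau$. A second application then gives, for all $L$,
\begin{equation}\label{Ttail}
\langle T\one_{\{T>L\}}\rangle_\tau\le C/L+C/\tau .
\end{equation}
Let $\theta(t)=\exp\int\log T\,dx$ and $\varpi(t)=(\int\sqrt p\,dx)^2$. The functions $\theta,1/\theta,\varpi$ are bounded. By \eqref{entropy0} and the Poincar\'e inequality,
$$
\big\langle|\log(T/\theta)|^2+|\sqrt p-\sqrt\varpi|^2\big\rangle_\tau\to0 .
$$
Hence $\langle|p-\varpi|\rangle_\tau\to0$, while $T-\theta$ and $\rho-\varpi/\theta$ tend to zero in the normalized measure. By \eqref{Ttail} and the bound on $\rho\log\rho$, also $\langle|T-\theta|+|\rho-\varpi/\theta|\rangle_\tau\to0$. The conservation laws now force $\varpi/\theta\to\rho_\infty$ and $\theta+d\varpi/2\to u_\infty$ in the same sense.
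\end{proof}

It remains to exclude that entropy is stored in small clusters of cold and dense gas, which are invisible in $L^1$. We write $[z]_K=(z-K)_+$ and note that $[z_1+\dots+z_n]_{nK}\le\sum_i[z_i]_K$. The symbol $\gamma(K)$ stands for functions, independent of $\eps$ and $\tau$, which tend to zero as $K\to\infty$.

\begin{lem}\label{lem:cluster}{\bf(No concentration of entropy)}
Under the assumptions of Theorem \ref{thm:long} there is $K_0$ such that, for $K\ge K_0$,
$$
\Big\langle\int f[\log f]_K\,dv\Big\rangle_\tau\le\gamma(K)+C\eps^2+C\Big(\int_\tau^{2\tau+2}\cD_\eps\,dt\Big)^{1/2}.
$$
\end{lem}

\begin{proof}
The function $\tr(0)$ is bounded in $H^{-1}$. For $d\ge3$ this follows from the assumption. For $d\le2$, it is an average of the densities of $f_0(x-\eps sv,v)$, which are bounded in $L\log L\subset H^{-1}$.

Testing the mollified equation $\partial_t\tr=\Delta P$ with $(-\Delta)^{-1}(\tr_\kappa-\rho_\infty)$ and using Fatou's lemma gives the classical duality estimate
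$$
\tfrac12\|\tr(t)-\rho_\infty\|_{\dot H^{-1}}^2+\int_{\Omega_t}\tr P\,dx\,dt'\le\tfrac12\|\tr(0)-\rho_\infty\|^2_{\dot H^{-1}}+\rho_\infty\int_{\Omega_t}P\,dx\,dt'\le C(1+t).
$$
The same argument applied to $\tr(t)+\tr(t+h)$ gives $\int_{\Omega_t}P(t')\tr(t'+h)\,dx\,dt'\le C(1+t)$ for $0\le h\le2$.

For $t\ge2$ consider
$$
f^\circ(x,v,t)=\int_1^2e^{-s}g(x-\eps sv,v,t-\eps^2s)\,ds\le f(x,v,t),
$$
with the moments $\rho^\circ,E^\circ$. We claim that
$$
\rho^\circ\le C\tr,\qquad E^\circ(t)\le C\int_1^2P(t-\eps^2s)\,ds .
$$
For the first bound, insert $f\ge f^\circ$ in the definition of $\tr$ and use \eqref{gauss} together with $\Gamma_{\sigma(s)}\le C\Gamma_{\sigma(s+s')}$ for $0\le s'\le1$. For the second, use $|v|^2M(T)\le CTM(2T)$ and $\Gamma_{2\sigma(s)}\le C\Gamma_{r\sigma(s')}$ for $4\le s'\le5$, $\frac12\le r\le1$. With $\Omega'=\T^d\times(\tau,2\tau+2)$ we conclude
\begin{equation}\label{old}
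\int_{\Omega'}\rho^\circ E^\circ\,dx\,dt\le C\tau .
\end{equation}

We next reduce the claim to an estimate for $f^\circ$. Let $K$ be large and $a=\log(\rho T^{-d/2})\ge\log g$. By \eqref{q},
$$
\int f[\log f]_{5K}\,dv\le2\int q\,dv+\rho[a]_{4K}.
$$
By \eqref{duhamel}, $f(y+\eps sv,v,t+\eps^2s)\ge e^{-s}f(y,v,t)$. Hence for $1\le s\le2$,
$$
a(y,t)\le\Big(2+\frac d2\log\pi\Big)+\frac{|v|^2}{T(y,t)}+\log\frac gf(y,v,t)+\log f(y+\eps sv,v,t+\eps^2s).
$$
We apply $[\,\cdot\,]_{4K}$, multiply by $e^{-s}g(y,v,t)$, and integrate. With \eqref{q} this yields
$$
\Big\langle\int f[\log f]_{5K}\,dv\Big\rangle_\tau\le\gamma(K)+C\eps^2+\frac C\tau\int_{\Omega'}\!\int f^\circ[\log f]_K\,dv\,dx\,dt .
$$

Where $f^\circ>0$, we write the inequality $\log f\le\log(f/g)+a$ as
$$
\log f\le\log\frac fg+\log\frac{\rho|v|^2}{E^\circ}+\log E^\circ+\log\frac T{|v|^2}+\frac{d+2}2\log\frac1T=:z_1+\dots+z_5 .
$$
After renaming $K$, it suffices to estimate $I_j=\int f^\circ[z_j]_K\,dv$. By \eqref{q} and $[z]_K\le e^{z-K}$,
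$$
I_1\le2\int q\,dv,\qquad I_2\le e^{-K}\rho,\qquad I_3\le e^{-K}\rho^\circ E^\circ .
$$
In $I_4$ we use $f^\circ\le f$ and distinguish whether $f\le ge^{z_4/4}$ or not. For $K\ge4$ this gives
$$
I_4\le\rho\int M(1)(w)\,|w|^{-1/2}\big[\log|w|^{-2}\big]_K\,dw+8\int q\,dv=\gamma(K)\rho+8\int q\,dv .
$$
Finally, the spatial mean of $\log T$ is bounded. So for large $K$,
$$
\int I_5\,dx\le C\int\tr\,\Big|\log T-\int\log T\,dy\Big|\,dx\le C\|\tr\|_{H^{-1}}\|\nabla\log T\|_{L^2}\le C\sqrt{\tau\cD_\eps}.
$$
Integration over $\Omega'$, with \eqref{basic}, \eqref{old}, and the Cauchy--Schwarz inequality, completes the proof.
\end{proof}

Suppose now that \eqref{joint} fails. Then the relative entropy stays above some $c>0$ along a sequence $(\eps_n,t_n)\to(0,\infty)$. We pass to a subsequence for which Theorem \ref{thm:limit} holds and, by Helly's theorem, $\int_0^t\cD_{\eps_n}dt'$ converges for every $t$. The limit is a bounded monotone function of $t$.

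Let $\tau_k\to\infty$. By Lemma \ref{lem:mean} we can choose $n_k\to\infty$ such that, with $\eps=\eps_{n_k}$,
$$
t_{n_k}\ge2\tau_k,\qquad\int_{\tau_k}^{2\tau_k+2}\cD_\eps\,dt\to0,\qquad\Big\langle\int|f_\eps-f_\infty|\,dv+|T_\eps-T_\infty|\Big\rangle_{\tau_k}\to0 .
$$
After rescaling time by $\tau_k$, the last statement is $L^1$ convergence on a fixed domain. Since $\langle|\log T_\eps|^2\rangle_{\tau_k}\le C$, it implies $\langle\log T_\eps\rangle_{\tau_k}\to\log T_\infty$. In the decomposition
$$
f\log f=Kf-f(K-\log f)_++f[\log f]_K
$$
we use mass conservation for the first term, Fatou's lemma for the second, and Lemma \ref{lem:cluster} for the third. Letting $k\to\infty$ and then $K\to\infty$, we obtain
$$
\limsup_{k\to\infty}\frac1{\tau_k}\int_{\tau_k}^{2\tau_k}\cH(f_\eps,T_\eps)\,dt\le\cH(f_\infty,T_\infty).
$$
By Lemma \ref{lem:mono}, however, the integrand is at least $\cH(f_\infty,T_\infty)+c$. This contradiction proves \eqref{joint}.

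Convergence in relative entropy implies $L^1$ convergence of $T_\eps$ and, by the Csisz\'ar--Kullback inequality, of $f_\eps$. Energy conservation and Scheff\'e's lemma upgrade this to convergence in $X$. So for every $\delta>0$ we have $\|(f_\eps,T_\eps)(t)-(f_\infty,T_\infty)\|_X\le\delta$ for all small $\eps$ and all $t\ge t_\delta$. The limit inherits this bound for a.e.\ $t\ge t_\delta$. Theorem \ref{thm:limit} on $(0,t_\delta+1)$ completes the proof of Theorem \ref{thm:long}.

\section{Proof of weak-strong uniqueness}\label{sec:ws}

\subsection*{The relative entropy estimate}

For $\rho>0$ the entropy variables are
$$
\psi=\eta'(U)=\Big(1+\log\rho-\frac d2\log(\pi T),\ -\frac1T\Big).
$$
Regarding $\rho$ and $T$ as functions of $\psi$, one computes
\begin{equation}\label{potentials}
U=\partial_\psi(\rho+\log T),\qquad\Phi(U)=\partial_\psi\Psi,\qquad\Psi=\tfrac12\rho T+D\log T .
\end{equation}
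The symmetric matrix $\partial_\psi U$ is positive definite, so $\eta$ is strictly convex. Bars refer to the classical solution. By convexity, $\eta(U|\bar U)=\eta(U)-\eta(\bar U)-\bar\psi\cdot(U-\bar U)$ satisfies
\begin{equation}\label{coerc}
\eta(U|\bar U)\ge c\min\{|U-\bar U|^2,|U-\bar U|\}.
\end{equation}

Let $U$ be as in Theorem \ref{thm:ws} (i), and let $A=DT+c_d\rho T^2$. Then $u-\bar u=\Delta\int_0^t(A-\bar A)\,dt'$. After mollification in $x$,
$$
\int_{\Omega_t}(u-\bar u)_\kappa(A-\bar A)_\kappa\,dx\,dt'=-\frac12\Big\|\nabla\int_0^t(A-\bar A)_\kappa\,dt'\Big\|_{L^2}^2\le0 .
$$
Fatou's lemma for $u_\kappa A_\kappa$ shows that $uA\in L^1(\Omega_\tau)$ and that the left hand side stays nonpositive for $\kappa=0$. Let $L=2\max\bar u$. Since $A$ is bounded on $\{u\le L\}$, \eqref{coerc} gives $(u-\bar u)(A-\bar A)\ge\frac12uA\one_{\{u>L\}}-C\eta(U|\bar U)$. Therefore
\begin{equation}\label{reldual}
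\int_{\Omega_t\cap\{u>L\}}(T^2+\rho T^3)\,dx\,dt'\le C\int_{\Omega_t}\eta(U|\bar U)\,dx\,dt' .
\end{equation}

As $T^2$ and $\rho T^3$ are integrable, $\nabla A=c_dT\nabla p+(D+c_dp)T\nabla\log T$ belongs to $L^1$. Set
$$
B(U)=\sum_{i,j}\partial_{\psi_i}\partial_{\psi_j}\Psi\ \nabla\bar\psi_i\cdot\nabla\bar\psi_j=\frac p2\big|\nabla\bar\psi_1+2c_dT\nabla\bar\psi_2\big|^2+(D+c_dp)T^2|\nabla\bar\psi_2|^2 .
$$
We have
$$
\nabla\Phi(U):\nabla\bar\psi=\tfrac12\nabla p\cdot(\nabla\bar\psi_1+2c_dT\nabla\bar\psi_2)+(D+c_dp)T\,\nabla\log T\cdot\nabla\bar\psi_2 .
$$
Young's inequality and an integration by parts thus give $-\cD_0(U)\le\int(2\Phi(U)\cdot\Delta\bar\psi+B(U))\,dx$. We combine this with the entropy inequality and with \eqref{macro} tested against $\bar\psi$. For a.e.\ $t$ the result is
$$
\int\eta(U|\bar U)(t)\,dx\le\int_{\Omega_t}F(U)\,dx\,dt',\qquad F(U)=\Phi(U)\cdot\Delta\bar\psi+B(U)-\partial_t\bar\psi\cdot(U-\bar U).
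$$
By \eqref{potentials}, $B(\bar U)=\nabla\Phi(\bar U):\nabla\bar\psi$, so $\int F(\bar U)\,dx=0$. Again by \eqref{potentials}, the derivative of $F$ with respect to $\psi$ at $\bar\psi$ equals $\Delta\Phi(\bar U)-\partial_t\bar U=0$. Hence $F(U)-F(\bar U)$ is quadratically small near $\bar U$. Everywhere it is bounded by $C(1+\rho+u+T^2+\rho T^3)$. Since $T\le u$, \eqref{coerc} gives
$$
|F(U)-F(\bar U)|\le C\eta(U|\bar U)+C(T^2+\rho T^3)\one_{\{u>L\}} .
$$
Now \eqref{reldual} and the Gronwall lemma prove (i).

\subsection*{The initial layer}

To apply (i) to limits of kinetic solutions, we need to know that the excess entropy of ill-prepared data is dissipated immediately.

\begin{lem}\label{lem:layer}
Under the assumptions of Theorem \ref{thm:ws} (ii), for every $t_1>0$,
$$
\liminf_{\eps\to0}\int_0^{t_1}\cD_\eps\,dt\ge\cH(f_0,T_0)-\int\eta(U_0)\,dx .
$$
\end{lem}

\begin{proof}
We use the time variable $s=t/\eps^2$. Without the terms containing $x$-derivatives, the solution of \eqref{kin}, \eqref{heat} is
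$$
\hat T=T_*+(T_0-T_*)e^{-(1+d\rho_0/2)s},\qquad\hat f=e^{-s}f_0+\int_0^se^{-r}\hat g(s-r)\,dr,
$$
where $T_*=(E_0+T_0)/(1+d\rho_0/2)$ and $\hat g=\rho_0M(\hat T)$. The functions $\hat T$, $1/\hat T$, and $\Delta\hat T$ are bounded. Let $Y(s)=\iint(1+|v|^2)|f_\eps-\hat f|\,dv\,dx$. Kato's inequality for $\pm(T_\eps-\hat T)$ gives
$$
\|T_\eps-\hat T\|_{L^1}(s)+\frac d2\int_0^s\!\!\int\rho_\eps|T_\eps-\hat T|\,dx\,dr\le C\int_0^sY\,dr+C\eps^2s .
$$
We also have $\int(1+|v|^2)|M(T)-M(\hat T)|\,dv\le C|T-\hat T|$ for all $T>0$. So \eqref{duhamel} and the continuity of translations yield, on bounded intervals of $s$,
$$
Y(s)\le o(1)+C\int_0^s\Big(Y+\int\rho_\eps|T_\eps-\hat T|\,dx\Big)dr\le o(1)+C\int_0^sY\,dr .
$$
Thus $(f_\eps,T_\eps)\to(\hat f,\hat T)$ in $X$, locally uniformly in $s$. By Fatou's lemma and the entropy identity for the homogeneous problem, the lower limit in the statement is at least
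$$
\int_0^S\!\!\iint(\hat f-\hat g)\log\frac{\hat f}{\hat g}\,dv\,dx\,ds=\cH(f_0,T_0)-\cH(\hat f,\hat T)(S)
$$
for every $S$. Jensen's inequality in the formula for $\hat f$ gives $\limsup_{S\to\infty}\cH(\hat f,\hat T)(S)\le\cH(\rho_0M(T_*),T_*)=\int\eta(U_0)\,dx$.
\end{proof}

Let $H_\eps(t)=\cH(f_0,T_0)-\int_0^t\cD_\eps\,dt'$, which is an upper bound for $\cH(f_\eps,T_\eps)(t)$. Consider any subsequence from Theorem \ref{thm:limit}. Lemma \ref{lem:layer} and \eqref{lsc}, with $t_1\to0$, give
\begin{equation}\label{Heps}
\limsup_{\eps\to0}H_\eps(t)\le\int\eta(U_0)\,dx-\int_0^t\cD_0(U)\,dt'\qquad\mbox{for }t>0 .
\end{equation}
For $f_0=\rho_0M(T_0)$ this also holds at $t=0$. Hence (i) applies, and $U=\bar U$ in $\Omega_\tau$. By the entropy identity for classical solutions, the right hand side of \eqref{Heps} is the continuous function $\int\eta(\bar U(t))\,dx$. Since $H_\eps$ is nonincreasing, \eqref{Heps} holds uniformly on $[t_0,\tau]$. Finally,
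$$
\cH(f_\eps,T_\eps\,|\,\bar\rho M(\bar T),\bar T)=\cH(f_\eps,T_\eps)-\int\eta(\bar U)\,dx-\int\bar\psi\cdot\big((\rho_\eps,E_\eps+T_\eps)-\bar U\big)dx .
$$
The last integral tends to zero uniformly in $t$ by \eqref{unif}, because $\{\bar\psi(t):t\le\tau\}$ is compact in $C(\T^d)$. Every sequence $\eps\to0$ has a subsequence of this kind, so (ii) is proved.

\section*{Appendix -- existence of entropy solutions}

Existence was shown in \cite{FPS} for $d=1$ and more regular data. We need it in the following form.

\begin{lem}\label{lem:ex}
For $d\ge1$, $0<\eps\le1$, and data satisfying \eqref{data}, there exists an entropy solution.
\end{lem}

\begin{proof}
Constants may now depend on $\eps$ and $\tau$. Let $\zeta_n:\R\to[0,1]$ be Lipschitz, equal to one on $(-\infty,n]$ and to zero on $[2n,\infty)$. We multiply the right hand sides of \eqref{kin} and \eqref{heat} by
$$
\nu_n=\zeta_n(\rho+E)\,\zeta_n(T)\,\zeta_n(1/T)\,\one_{\{T>0\}},
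$$
where $\rho$ and $E$ are at first understood as moments of $|f|$. The data are replaced by
$$
\min\{f_0,ne^{-|v|^2}\}+e^{-|v|^2}/n,\qquad\min\{n,\max\{T_0,1/n\}\}.
$$
These converge to $(f_0,T_0)$ in $X$, and their entropies converge by dominated convergence.

The nonlinearity is globally Lipschitz on $X$, so there is a global mild solution $(f_n,T_n)$. On bounded time intervals, integration along characteristics shows that $f_n$ lies between two positive Gaussians. By \eqref{kato}, $1/(2n)\le T_n\le2n$, and the source of the heat equation is bounded. This justifies the entropy identity, with $\nu_nq_n$ in place of $q$. Mass and energy are conserved. Consequently $f_n|\log f_n|$, $\rho_n|\log\rho_n|$, and $\log T_n$ are bounded in $L^\infty_tL^1$, and $\nu_n\rho_nT_n$ is bounded in $L^1(\Omega_\tau)$.

Formula \eqref{duhamel} remains true as an upper bound for $f_n$ if the exponentials are dropped and $g$ is replaced by $\nu_ng_n$. We repeat the derivation of \eqref{m1} and \eqref{I} with $\nu_n\rho_n$ in place of $\rho$, and $\one_{\{s<\tau/\eps^2\}}$ in place of $e^{-s}$. It gives
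$$
\lim_{\lambda\to\infty}\sup_n\int_{\Omega_\tau\cap\{T_n>\lambda\}}\nu_n\rho_nT_n\,dx\,dt=0 .
$$
Thus $\nu_n\rho_nT_n$ is uniformly integrable. Moreover $|v|^2\nu_ng_n$, and hence $|v|^2f_n$, have uniformly small integrals over large velocities. The sequence $f_n$ is uniformly integrable by the entropy bound. So is $g_n$, since it is bounded on $\{\rho_n\le R,\ T_n\ge1/R\}$ and has uniformly small mass on the complement for large $R$.

We use the $L^1$ averaging lemma \cite{GLPS}: if $f_n$ and $(\eps\partial_t+v\cdot\nabla)f_n$ lie in weakly compact subsets of $L^1(\Omega_\tau\times\R^d)$, then $\int f_n\chi\,dv$ is relatively compact in $L^1(\Omega_\tau)$ for every $\chi\in C_c(\R^d)$. It shows that $\rho_n$ and $E_n$ are relatively compact in $L^1(\Omega_\tau)$. The same holds for $T_n$ by the Aubin--Lions lemma. Indeed, its source is bounded in $L^1$, and therefore $T_n$ is bounded in $L^1(0,\tau;W^{1,1})$.

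Along a diagonal subsequence, $(\rho_n,E_n,T_n)\to(\rho,E,T)$ a.e.\ and in $L^1(\Omega_\tau)$ for all $\tau$. By Fatou's lemma $T>0$ a.e., so $\nu_n\to1$ a.e. Vitali's theorem and Scheff\'e's lemma give
$$
\nu_ng_n+(1-\nu_n)f_n\to\rho M(T),\qquad\nu_n\big(E_n-\tfrac d2\rho_nT_n\big)\to E-\tfrac d2\rho T
$$
in $L^1$, the former with the weight $1+|v|^2$. These are the sources in the mild formulations. Hence $(f_n,T_n)$ converges in $C([0,\tau];X)$ to a mild solution, and \eqref{entropy} follows by lower semicontinuity.
\end{proof}

\end{document}
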